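\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\qedsymbol}{$\natural$}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Quantum Correlations from a Stable Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.-S. Park showed that the correlation functions of an anomaly-free binary QFT algebra are governed by a distinguished $sL_\infty$-quasi-isomorphism and by an algebra of WDVV type. We give a short proof. Inside the Laurent series in $\hbar$ we choose a complement to the power series which is stable under the quantum differential, and we define the morphism by one congruence modulo this complement. The Maurer--Cartan equation, the unit axiom, the WDVV structure and uniqueness up to homotopy all follow from a single direct sum decomposition. No obstruction is computed, and the cohomology need not be finite dimensional.
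\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

In the Batalin--Vilkovisky scheme a quantum observable is a cocycle for a differential $\bK$ which is not a derivation. A product of observables must therefore be corrected before it has a meaningful expectation value. Park \cite{Park} encodes the corrections by an $sL_\infty$-morphism or, equivalently, by a formal series $\Theta$ with $\bK e^{-\Theta/\hbar}=0$. His main theorem singles out a series for which the $n$-fold correlator reduces to a polynomial in $\hbar$ of degree at most $n-2$. The top coefficients of these polynomials satisfy the WDVV equation without the metric.

There are two established routes to results of this kind. The first is obstruction theory. Terilla \cite{Ter} builds $\Theta$ for a differential BV algebra order by order, showing that a power of $\hbar$ times the next obstruction is exact and then dividing by $\hbar$ repeatedly. Park's construction refines this recursion. It rests on identities among sums over partitions, and it reaches associativity through a second master equation with a recursion of its own. See \cite{PY} for a recent algorithm of this type for Landau--Ginzburg models.

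The second route is Barannikov's \cite{Bar}. One starts from a solution $\Theta$ that has already been found, passes to cohomology, and intersects a semi-infinite variation of Hodge structure with a translate of an opposite subspace. Flat coordinates come from inverting the period map. Li, Li and Saito \cite{LLS} turned this intersection into a recursion for primitive forms. Wen's recent treatment of commutative $BV_\infty$-algebras \cite{Wen} follows the two routes in succession.

Our observation is that Barannikov's intersection can be taken among cochains, before any equation has been solved, provided that the opposite subspace is a \emph{subcomplex}. The intersection then produces $\Theta$ directly in flat coordinates. The Maurer--Cartan equation holds because its left-hand side, multiplied by $e^{-\Theta/\hbar}$, lies in two complementary subspaces. The same argument replaces the second master equation. Thus we need no obstruction calculation, no cohomology of a deformed differential and no change of coordinates.

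The ingredients have earlier sources, and only their use in this way is offered as new. That degeneration allows one to conjugate $\bK$ into its classical limit is due to Dotsenko, Shadrin and Vallette \cite[Theorem 2.1]{DSV}. Khoroshkin, Markarian and Shadrin \cite{KMS} obtain WDVV-type operations from such a conjugation as sums over trees. The exponential identity \eqref{exp} is standard \cite{BL}, and the cone of exponentials among cochains is used by Costello and Li \cite{CL}. Our passage from a differential equation to associativity is the usual flatness argument. We prove whatever we use from these papers.

\subsection{The Results}

Fix a field $\Bbbk$ of characteristic zero and put $u=-\hbar$, of degree zero. The symbol $\pm$ always denotes the Koszul sign, including the sign from moving an odd map past its neighbours. For $S\subset[n]=\{1,\dots,n\}$ we write $v_S$ for the list $(v_i)_{i\in S}$, $S^c$ for the complement and $P(S)$ for the set of partitions of $S$. We omit the arity of a multilinear map when its arguments determine it.

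A \emph{binary QFT algebra} is a unital graded commutative algebra $C$ with a $\Bbbk[[u]]$-linear operator $\bK=K+O(u)$ of degree $1$ on $C[[u]]$. One requires that $\bK^2=0$, that $\bK1=0$, that $1\notin\im K$, and that the symmetric operations $\bl_n$ defined by
\begin{equation}\label{brackets}
\bK(x_1\cdots x_n)=\sum_{\emptyset\neq S\subset[n]}\pm\, u^{|S|-1}\,\bl(x_S)\prod_{i\notin S}x_i
\end{equation}
involve no negative powers of $u$. They form the \emph{quantum descendant} $sL_\infty$-structure. A \emph{quantum expectation} is a $\Bbbk[[u]]$-linear map $\mathfrak c:C[[u]]\to\Bbbk[[u]]$ with $\mathfrak c\bK=0$ and $\mathfrak c(1)=1$.

Let $H$ be the cohomology of $(C,K)$, and fix a retract $(f,h,s)$ of $C$ onto $H$:
\[
Kf=0,\quad hK=0,\quad hf=1,\quad fh+Ks+sK=1,\quad s^2=0,\quad sf=0,\quad hs=0,
\]
with $f(1_H)=1$. The algebra is \emph{anomaly-free} if this retract deforms to a homotopy equivalence between $(H[[u]],0)$ and $(C[[u]],\bK)$. Of this deformation we keep only the map
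\begin{equation}\label{lift}
\bff=f+O(u)\in\Hom(H,C)^0[[u]],\qquad \bK\bff=0,\qquad \bff(1_H)=1.
\end{equation}
Any map with these properties will do.

A \emph{unital $sL_\infty$-morphism} from $(H[[u]],1_H,0)$ to $(C[[u]],1,\bl)$ is a family $\bphi_n\in\Hom(S^nH,C)^0[[u]]$, $n\ge1$, with
\[
\sum_{\mathfrak p\in P([n])}\pm\,\bl\big(\bphi(v_{B_1}),\dots,\bphi(v_{B_{|\mathfrak p|}})\big)=0,\qquad
\bphi_n(v_1,\dots,v_{n-1},1_H)=\delta_{n,1}\,1 .
\]
Here $B_1,\dots,B_{|\mathfrak p|}$ are the blocks of $\mathfrak p$. It is a \emph{quasi-isomorphism} if $\bphi_1$ is one. Its \emph{quantum correlators} are
\[
\Pi_n(v_1,\dots,v_n)=\sum_{\mathfrak p\in P([n])}\pm\,u^{n-|\mathfrak p|}\,\bphi(v_{B_1})\cdots\bphi(v_{B_{|\mathfrak p|}}).
\]

The following is the main theorem of \cite{Park}. In it and in the three theorems after it, $C$ is an anomaly-free binary QFT algebra.

\begin{theorem}\label{A}
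There is a distinguished unital $sL_\infty$-quasi-isomorphism $\bphi$ from $(H[[u]],1_H,0)$ to $(C[[u]],1,\bl)$, with $\bphi_1=\bff$, whose correlators have the form $\Pi_n=\bff\pi_n+\bK\eta_n$. Here $\pi_n\in\Hom(S^nH,H)^0[[u]]$ and $\eta_n\in\Hom(S^nH,C)^{-1}[[u]]$, the map $\pi_1$ is the identity and, for $n\ge2$,
\begin{itemize}
\item $\pi_n$ is a polynomial in $u$ of degree at most $n-2$;
\item $\pi_n(v_1,\dots,v_{n-1},1_H)=\pi_{n-1}(v_1,\dots,v_{n-1})$.
\end{itemize}
In particular every quantum expectation factorizes as $\mathfrak c\,\Pi_n=\iota\,\pi_n$ with $\iota=\mathfrak c\,\bff$.
\end{theorem}

The next two statements are Park's Theorems 1.2 and 1.3, with his sums over partitions indexed by subsets.

\begin{theorem}\label{B}
For $n\ge2$ let $m_n\in\Hom(S^nH,H)^0$ be the coefficient of $u^{n-2}$ in $\pi_n$. Then, for $n\ge0$,
\[
\pi_{n+2}(v_{[n]},a,b)=\sum_{S\subset[n]}\pm\,u^{|S|}\,\pi\big(v_{S^c},m(v_S,a,b)\big).
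\]
Besides being symmetric, the family $m$ has the following properties:
\begin{itemize}
\item unity: $m_2(1_H,v)=v$, and $m_n(1_H,\dots)=0$ for $n\geq3$;
\item generalized associativity: for $n\geq0$,
\[
\sum_{S\subset[n]}\pm\, m\big(v_S,m(v_{S^c},a,b),c\big)=\sum_{S\subset[n]}\pm\, m\big(v_S,a,m(v_{S^c},b,c)\big).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{C}
Let $\phi$ and $\ell$ be the values of $\bphi$ and $\bl$ at $u=0$. There are maps $\phi^{-1}_{n+2}:S^nH\otimes S^2H\to C$ of degree $-1$ such that $m_{n+2}=hM_{n+2}$ for $n\ge0$, where
\begin{align*}
M_{n+2}(v_{[n]},a,b)={}&\sum_{S\subset[n]}\pm\,\phi(v_S,a)\,\phi(v_{S^c},b)
-\sum_{S\subsetneq[n]}\pm\,\phi\big(v_{S^c},m(v_S,a,b)\big)\\
&+\sum_{S\subsetneq[n]}\ \sum_{\mathfrak p\in P(S^c)}\pm\,\ell\big(\phi(v_{B_1}),\dots,\phi(v_{B_{|\mathfrak p|}}),\phi^{-1}(v_S,a,b)\big).
\end{align*}
\end{theorem}

Finally, the degree bound characterizes the homotopy type of $\bphi$, and this gives Park's Theorem 1.4. Homotopies and morphisms are recalled in Sect.~\ref{sec:unique}.

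\begin{theorem}\label{D}
\begin{enumerate}
\item Suppose that a unital $sL_\infty$-morphism $\tilde{\bphi}$ has correlators $\bff\tilde\pi_n+\bK\tilde\eta_n$, where $\tilde\pi_1$ is the identity and $\tilde\pi_n$ is a polynomial of degree at most $n-2$ for $n\geq2$. Then $\tilde\pi=\pi$, and $\tilde{\bphi}$ is homotopic to $\bphi$ as a unital morphism.
\item Let $\mathfrak f:C[[u]]\to C'[[u]]$ be a homotopy equivalence of binary QFT algebras, and identify $H'$ with $H$ by its classical limit. Take $\bff'=\mathfrak f\bff$, or any lift \eqref{lift} differing from this by a $\bK'$-exact map. Then $m'=m$, and $\mathfrak f$ carries the homotopy type of $\bphi$ to that of $\bphi'$.
\end{enumerate}
\end{theorem}

The choice $\bff'=\mathfrak f\bff$ is also the one made in Park's proof. Example~\ref{ex} shows that some such compatibility is necessary.

\subsection{Organization}

In Sect.~\ref{sec:compl} we set up generating series and construct the complement.

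In Sect.~\ref{sec:main} we prove Theorem~\ref{A} and check that our morphism is the one constructed by Park.

In Sect.~\ref{sec:wdvv} we prove Theorems~\ref{B} and~\ref{C}, and in Sect.~\ref{sec:unique} we prove Theorem~\ref{D}.

The Appendix, on which nothing else depends, extends Theorem~\ref{A} to anomalous algebras by solving Park's level zero master equation. We do not treat his auxiliary level one equation in the anomalous case.

\section{A complement stable under the differential}\label{sec:compl}

This section translates the problem into generating series and proves the one lemma from which everything follows.

\subsection{Notation}

Choose a homogeneous basis $\{e_\alpha\}$ of $H$ with $e_0=1_H$, and dual graded commuting variables $t^\alpha$. Put $t=\sum t^\alpha e_\alpha$. For a graded space $V$, a homogeneous element of $V[[t]]$ is an arbitrary homogeneous formal sum of monomials in the $t^\alpha$ with coefficients in $V$. \emph{Order} means polynomial degree in these variables. A monomial has only finitely many factors, so products make sense for $H$ of any dimension. Linear maps act on coefficients by the Koszul rule.

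A family of maps $F_n:S^nH\to V$ is the same thing as the series $\sum F_n(t,\dots,t)/n!$. For $X=\sum X^\alpha e_\alpha\in H[[t]]$ put $\partial_X=\sum X^\alpha\,\partial/\partial t^\alpha$, so that $\partial_Xt=X$. Write $\partial_0=\partial/\partial t^0$.

When coefficients are Laurent series in $u$, we require the pole order to be bounded in each order. A series is \emph{polar} if it contains only negative powers of $u$. Put
\[
\cL=C((u))[[t]],\qquad \cL_+=C[[u]][[t]],\qquad U=\partial_0-u^{-1}.
\]
Call $\Theta\in\cL_+$ \emph{admissible} if it has degree zero and no term of order zero. For such a series set
\[
E=e^{\Theta/u},\qquad J=u(E-1),
\]
\[
\mu(\Theta)=\sum_{j\ge1}\frac{\bl_j(\Theta,\dots,\Theta)}{j!},\qquad
\bK_\Theta x=\sum_{j\ge0}\frac{\bl_{j+1}(\Theta,\dots,\Theta,x)}{j!}.
\]
The hypothesis on the $\bl_j$ says that $\mu(\Theta)\in\cL_+$ and $\bK_\Theta\cL_+\subset\cL_+$.

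Admissible series correspond to families $\bphi$ by $\Theta=\sum\bphi_n(t,\dots,t)/n!$. The family is an $sL_\infty$-morphism exactly when $\mu(\Theta)=0$, and it is unital exactly when $\partial_0\Theta=1$. Expanding the exponential gives
\begin{equation}\label{corr}
J=\sum_{n\ge1}\frac{u^{1-n}}{n!}\,\Pi_n(t,\dots,t).
\end{equation}

By \eqref{brackets} we have $\bK(\Theta^n)=\sum_{j\ge1}\binom nj u^{j-1}\bl_j(\Theta,\dots,\Theta)\Theta^{n-j}$. Multiplying by $u^{1-n}/n!$ and summing gives the first of the identities
\begin{equation}\label{exp}
\bK J=E\,\mu(\Theta),\qquad UJ-1=E\,(\partial_0\Theta-1).
\end{equation}
The second follows from $\partial_0J=E\,\partial_0\Theta$. Now replace $\Theta$ by $\Theta+\epsilon x$ in the first identity, where $\epsilon^2=0$ and $\epsilon x$ has degree zero. The terms linear in $\epsilon$ show that
\begin{equation}\label{twist}
\bK(Ex)=E\,\bK_\Theta x\qquad\text{if }\mu(\Theta)=0.
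\end{equation}

\subsection{The complement}

Define a $\Bbbk[[u]]$-linear operator on $C[[u]]$ by
\begin{equation}\label{Phi}
\Phi=\bff h+\bK s+sK .
\end{equation}
It is the identity modulo $u$, hence invertible. The retract identities and \eqref{lift} give
\[
\bK\Phi=\bK sK=\Phi K,\qquad \Phi f=\bff .
\]
Put $\bh=h\Phi^{-1}$ and $\bs=s\Phi^{-1}$. Then $\bh\bK=0$, $\bh\bff=1$ and $\bs\bff=0$. If $\bK z=0$ then $K\Phi^{-1}z=0$, so applying \eqref{Phi} to $\Phi^{-1}z$ gives
\begin{equation}\label{closed}
z=\bff\,\bh z+\bK\,\bs z\qquad\text{if }\bK z=0.
\end{equation}

Let $\cN\subset\cL$ be the image under $\Phi$ of the polar series. Since $\Phi$ is an automorphism of $\cL_+$, we have $\cL=\cL_+\oplus\cN$. We write $y\mapsto y_+$ for the projection onto $\cL_+$ along $\cN$. The following properties are immediate from the identities above:
\begin{itemize}
\item $\cN$ is stable under $\bK$ and under $U$;
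\item $\bff$ sends polar series into $\cN$, and $\bh$ sends $\cN$ to polar series.
\end{itemize}

\begin{lemma}\label{split}
For every admissible $\Theta$ we have $\cL=E\cL_+\oplus\cN$.
\end{lemma}

\begin{proof}
The operator $x\mapsto(Ex)_+$ on $\cL_+$ is the identity plus an operator that raises the order, so it is bijective. Hence for each $y\in\cL$ there is exactly one $x\in\cL_+$ with $y-Ex\in\cN$.
\end{proof}

\section{The distinguished morphism}\label{sec:main}

In this section we prove Theorem~\ref{A}. The distinguished series will be the solution of the congruence $J\equiv\bff t$ modulo $\cN$. It costs nothing to allow a general right-hand side.

\begin{proposition}\label{solve}
Let $y\in\cL$ have degree zero and no term of order zero. There is exactly one admissible $\Theta$ with $J\in y+\cN$. Moreover,
\begin{enumerate}
\item if $\bK y=0$, then $\bK J=0$ and $\mu(\Theta)=0$;
\item if $Uy\in1+\cN$, then $UJ=1$ and $\partial_0\Theta=1$.
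\end{enumerate}
\end{proposition}

\begin{proof}
The condition $J\in y+\cN$ reads
\begin{equation}\label{rec}
\Theta=y_+-\Big(\sum_{j\ge2}\frac{\Theta^j}{j!\,u^{j-1}}\Big)_+ .
\end{equation}
In each order the right-hand side involves only lower orders of $\Theta$, so there is a unique solution.

Under the first hypothesis $\bK J$ lies in $\cN$, and under the second $UJ-1$ lies in $\cN$. By \eqref{exp} both elements lie in $E\cL_+$. So they vanish by Lemma~\ref{split}, and we cancel $E$ in \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $y=\bff t$. Then $\bK y=0$ and $Uy=1-\bff(u^{-1}t)\in1+\cN$. Proposition~\ref{solve} gives a unital $sL_\infty$-morphism $\bphi$, and \eqref{rec} gives $\bphi_1=\bff$. This map is a quasi-isomorphism, because $\bff=\Phi f$ and $\Phi$ is an isomorphism from $(C[[u]],K)$ to $(C[[u]],\bK)$.

Put $\pi_n=\bh\Pi_n$ and $\eta_n=\bs\Pi_n$. These are power series in $u$, and $\pi_1=\bh\bff=1$. Since $\bK J=0$, equations \eqref{corr} and \eqref{closed} give $\Pi_n=\bff\pi_n+\bK\eta_n$. Applying $\mathfrak c$ yields the factorization.

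Now consider
\[
T=\bh J=\sum_{n\ge1}\frac{u^{1-n}}{n!}\,\pi_n(t,\dots,t).
\]
Since $J\in\bff t+\cN$, the series $T-t$ is polar. Thus for $n\ge2$ the series $u^{1-n}\pi_n$ has only negative powers of $u$, which is the bound $\deg\pi_n\le n-2$. Finally, $UJ=1$ gives
\begin{equation}\label{unit}
\partial_0T=1_H+u^{-1}T.
\end{equation}
The part of order $n-1$ of this equation is $\pi_n(v_1,\dots,v_{n-1},1_H)=\pi_{n-1}(v_1,\dots,v_{n-1})$.
\end{proof}

\begin{remark}
For the same data $(f,h,s,\bff)$, our $\bphi$ equals the morphism of \cite[Sect.~6.1]{Park}. Park's solution satisfies $\Pi_n=\bff\pi_n+\bK\eta_n$, where for $n\ge2$ both $\pi_n$ and $\eta_n$ are polynomials of degree at most $n-2$, and $\eta_n$ takes values in $\im s$. Since $\Phi s=sKs=s$, this says $\Pi_n=\Phi(f\pi_n+K\eta_n)$. So his series also satisfies $J\in\bff t+\cN$, and uniqueness applies. The repeated divisions by $\hbar$ in \cite{Ter,Park} compute the projection in \eqref{rec} one power of $u$ at a time.
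\end{remark}

\section{The algebra of quantum correlations}\label{sec:wdvv}

Here we derive Theorems~\ref{B} and~\ref{C} from one more application of Lemma~\ref{split}. Let $\Theta$ be the distinguished series and put $\Sigma=\bs J$, so that $J=\bff T+\bK\Sigma$. By the definition of the $m_n$,
\[
T=t+u^{-1}\Psi+O(u^{-2}),\qquad \Psi=\sum_{n\ge2}\frac{m_n(t,\dots,t)}{n!}.
\]
For $a,b\in H$ put $a*b=\partial_a\partial_b\Psi$. Extend this commutative product to $H[[t]]$, bilinearly over series in $t$.

The identities below are multilinear in $a,b,c\in H$. We multiply each of these vectors by a new variable of opposite degree, and so assume that they have degree zero. Extracting the coefficient of the new variables restores the Koszul signs.

\begin{proposition}\label{ode}
We have
\begin{equation}\label{qde}
u\,\partial_a\partial_bT=\partial_{a*b}T .
\end{equation}
Moreover there is $\Lambda(a,b)\in\cL_+$ of degree $-1$, bilinear and symmetric in $a$ and $b$, with
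\begin{equation}\label{chain}
u\,\partial_a\partial_b\Theta+\partial_a\Theta\cdot\partial_b\Theta-\partial_{a*b}\Theta=\bK_\Theta\Lambda(a,b).
\end{equation}
\end{proposition}

\begin{proof}
Let $P=u\,\partial_a\partial_b-\partial_{a*b}$, and let $W\in\cL_+$ be the left-hand side of \eqref{chain}. Differentiating the exponential gives $PJ=EW$. The series $PT$ is polar, because its two terms of degree zero in $u$ cancel by the definition of $a*b$.

Use Lemma~\ref{split} to write $P\Sigma=E\Lambda+\nu$ with $\Lambda\in\cL_+$ and $\nu\in\cN$. Apply $P$ to $J=\bff T+\bK\Sigma$ and use \eqref{twist}:
\[
E\,(W-\bK_\Theta\Lambda)=\bff\,PT+\bK\nu .
\]
The left-hand side lies in $E\cL_+$ and the right-hand side lies in $\cN$, so both vanish. The first vanishing is \eqref{chain}. Applying $\bh$ to the second gives $PT=0$, which is \eqref{qde}. Finally, $\Lambda$ is bilinear and symmetric because $P$ is.
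\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The part of order $n$ of \eqref{qde}, evaluated on $v_1,\dots,v_n$, is
\[
u^{-n}\,\pi_{n+2}(v_{[n]},a,b)=\sum_{S\subset[n]}\pm\,u^{-|S^c|}\,\pi\big(v_{S^c},m(v_S,a,b)\big).
\]
This is the recursion. The coefficient of $u^{-1}$ in \eqref{unit} is $\partial_0\Psi=t$, which is unity.

Write \eqref{qde} for the pair $b,c$, apply $u\,\partial_a$, and use \eqref{qde} once more:
\[
u^2\,\partial_a\partial_b\partial_cT-u\,\partial_{\partial_a\partial_b\partial_c\Psi}T=\partial_{a*(b*c)}T .
\]
The left-hand side is symmetric in $a,b,c$. The coefficient of $u^0$ on the right-hand side is $a*(b*c)$. Hence $a*(b*c)=c*(a*b)=(a*b)*c$, and the Taylor coefficients of this identity are generalized associativity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\theta$ and $\lambda$ be the values of $\Theta$ and $-\Lambda(a,b)$ at $u=0$. Let the $\phi^{-1}_{n+2}$ be the Taylor coefficients of $\lambda$. At $u=0$, equation \eqref{chain} can be arranged as
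\[
\partial_a\theta\cdot\partial_b\theta-\big(\partial_{a*b}\theta-f(a*b)\big)+\sum_{j\ge1}\frac{\ell_{j+1}(\theta,\dots,\theta,\lambda)}{j!}=f(a*b)-K\lambda .
\]
The three terms on the left are the generating series of the three sums in $M$. Therefore $M_n=fm_n-K\phi^{-1}_n$ for all $n\ge2$, and so $KM_n=0$ and $hM_n=m_n$.
\end{proof}

\section{When do two constructions agree?}\label{sec:unique}

This section proves Theorem~\ref{D}. We first recall two definitions from \cite{Park}.

A \emph{homotopy} of unital morphisms out of $(H[[u]],1_H,0)$ consists of admissible series $\Theta_\tau$ and series $\lambda_\tau\in\cL_+$ of degree $-1$ with no term of order zero. Both are polynomial in $\tau$ in each order, and
\begin{equation}\label{flow}
\frac{d\Theta_\tau}{d\tau}=\bK_{\Theta_\tau}\lambda_\tau,\qquad\partial_0\lambda_\tau=0 .
\end{equation}

A \emph{morphism} of binary QFT algebras is a unit-preserving $\Bbbk[[u]]$-linear cochain map $\mathfrak f$ such that the maps $\psi_n$ defined by
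\begin{equation}\label{mor}
\mathfrak f(x_1\cdots x_n)=\sum_{\mathfrak p\in P([n])}\pm\,u^{n-|\mathfrak p|}\,\psi(x_{B_1})\cdots\psi(x_{B_{|\mathfrak p|}})
\end{equation}
involve no negative powers of $u$. It carries $\bphi$ to the composite $\psi\bullet\bphi$, whose series is $\sum\psi_n(\Theta,\dots,\Theta)/n!$. About a homotopy equivalence we use only that its classical limit is a quasi-isomorphism.

\begin{proof}[Proof of Theorem~\ref{D}]
(1) By \eqref{exp} we have $\bK\tilde J=0$ and $U\tilde J=1$. Put $\sigma=\bs\tilde J$, so that $U\sigma=\bs1=0$. The hypothesis says that $\bh\tilde J-t$ is polar, so \eqref{closed} gives $\tilde J\in\bff t+\bK\sigma+\cN$.

The series $y_\tau=\bff t+\tau\bK\sigma$ satisfies both conditions of Proposition~\ref{solve}. We obtain unital morphisms $\Theta_\tau$, polynomial in $\tau$ in each order by \eqref{rec}. Uniqueness gives $\Theta_0=\Theta$ and $\Theta_1=\tilde\Theta$.

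By Lemma~\ref{split}, write $\sigma=E_\tau\lambda_\tau+\nu_\tau$ with $\lambda_\tau\in\cL_+$ and $\nu_\tau\in\cN$. Like $\sigma$, the series $\lambda_\tau$ has no term of order zero, and the proof of the lemma shows that it is polynomial in $\tau$ in each order. Differentiate $J_\tau\in y_\tau+\cN$ with respect to $\tau$ and use \eqref{twist}. Separately, apply $U$ to the decomposition of $\sigma$ and use $\partial_0E_\tau=u^{-1}E_\tau$. The results are
\[
E_\tau\Big(\frac{d\Theta_\tau}{d\tau}-\bK_{\Theta_\tau}\lambda_\tau\Big)\in\cN,\qquad
E_\tau\,\partial_0\lambda_\tau=-U\nu_\tau\in\cN .
\]
Both elements vanish by Lemma~\ref{split}, which proves \eqref{flow}. It follows that $dJ_\tau/d\tau=\bK(E_\tau\lambda_\tau)$. So $\bh J_\tau$ is constant, and $\tilde\pi=\pi$.

(2) Over a field, the classical limit of $\mathfrak f\bff$ extends to a retract of $C'$, so the choice $\bff'=\mathfrak f\bff$ is available. Let $\tilde\Theta$ be the series of $\psi\bullet\bphi$. Summing \eqref{mor} gives $\mathfrak f(e^{\Theta/u})=e^{\tilde\Theta/u}$, that is, $\tilde J=\mathfrak fJ$. Hence $\bK'\tilde J=0$ and $U\tilde J=1$, and $\psi\bullet\bphi$ is a unital morphism by \eqref{exp}. Its correlators are
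\[
\mathfrak f\,\Pi_n=\mathfrak f\bff\,\pi_n+\bK'\mathfrak f\,\eta_n,
\]
and these differ from $\bff'\pi_n$ by $\bK'$-exact maps. Now apply (1) in $C'$.
\end{proof}

\begin{example}\label{ex}
Let $C=\Bbbk[x,\xi]$ with $\xi$ of degree $-1$, and let $\bK=(x^2+u\,\partial_x)\partial_\xi$. Then $H$ has the basis $1_H$ and $e_1=[x]$. For $\gamma\in\Bbbk$ choose $\bff(e_1)=f(e_1)=x+\gamma x^3$. Modulo $\im\bK$ we have $x^{j+2}\equiv-ju\,x^{j-1}$, and in particular $x\equiv\bff(e_1)+\gamma u$.

Put $w=t^1/(1-\gamma t^1)$ and $\tilde\Theta=t^0+wx-u\log(1+\gamma w)$. This is a unital morphism, since $C^1=0$. Reducing the exponential gives
\[
\bh\tilde J=t+u^{-1}\left[\left(\frac{(t^0)^2}{2}-\frac{2w^3+\gamma w^4}{12(1+\gamma w)}\right)1_H+t^0t^1e_1\right]+O(u^{-2}).
\]
By Theorem~\ref{D}(1) the bracket is $\Psi$. Thus $m_4=0$ for $\gamma=0$, whereas $m_4(e_1,e_1,e_1,e_1)=-10\gamma\,1_H$ in general. So the isomorphism class of $(H,1_H,m)$ depends on $\bff$, and Theorem~\ref{D}(2) would fail for unrelated choices of $\bff$ and $\bff'$.
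\end{example}

\appendix
\section{On anomalous theories}

Now let $C$ be any binary QFT algebra, and put $\delta=\bK-K$. By the homological perturbation lemma \cite{Cra}, the maps $\bff=(1+s\delta)^{-1}f$ and $\kappa=h\delta\bff$ satisfy $\kappa^2=0$ and $\bK\bff=\bff\kappa$, and $\bff$ is a quasi-isomorphism from $(H[[u]],\kappa)$. Also $\kappa=O(u)$, $\kappa1_H=0$ and $\bff1_H=1$. The map $\kappa$ is Park's anomaly.

\begin{theorem}
There are an admissible $\Theta$, a series $Q\in H[[u]][[t]]$ of degree $1$, an $H$-valued series $T$ with $T-t$ polar, and a polar series $\Sigma$ with values in $\im s$, as follows. Modulo order two they equal $\bff t$, $\kappa t$, $t$ and $0$. In order $n$ the poles of $T$ and $\Sigma$ have order at most $n-1$. With $\bD=\bK-\partial_Q$,
\begin{gather}
J=\bff T+\bD\Sigma,\qquad \kappa T=\partial_QT,\label{a1}\\
\mu(\Theta)=\partial_Q\Theta,\qquad\partial_QQ=0,\label{a2}\\
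\partial_0\Theta=1,\qquad\partial_0Q=0,\qquad UT=1_H,\qquad U\Sigma=0.\label{a3}
\end{gather}
\end{theorem}

Write the Taylor coefficients of $T$ and $\Sigma$ as $u^{1-n}\pi_n$ and $u^{1-n}\eta_n$. Then $\pi_n$ and $\eta_n$ are polynomials of degree at most $n-2$ for $n\ge2$, and \eqref{a1} is the level zero master equation of \cite[Sect.~5.1]{Park}. Equations \eqref{a2} say that $Q$ is an $sL_\infty$-structure on $H[[u]]$ and that $\Theta$ is a morphism from it. Equations \eqref{a3} are the unit conditions.

\begin{proof}
Subscripts denote the part of a given order. Let $\bD_1=\bK-\partial_{\kappa t}$, which preserves order. In order $n$, consider the $\Bbbk[[u]]$-linear map $(X,Y,Z)\mapsto\bff X+\bD_1Y+Z$, where $X$ has values in $H$ and $Y,Z$ have values in $\im s$. Modulo $u$ it is an isomorphism, because $C=fH\oplus K(\im s)\oplus\im s$ and $K$ is injective on $\im s$. So it is an isomorphism, and we obtain the following.

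\begin{itemize}
\item[$(*)$] Each element of $\cL$ of pure order $n$ is uniquely $x+\bff X+\bD_1Y+Z$ with $x\in\cL_+$ and $X,Y,Z$ polar. The poles of $X,Y,Z$ are no worse than those of the element.
\end{itemize}

We first allow two error terms. We require that $J=\bff T+\bD\Sigma+R$ with $R$ polar and valued in $\im s$, and that $\rho=\kappa T-\partial_QT$ be polar. The initial values satisfy this with $R_1=\rho_1=0$. In order $n\geq2$ the first requirement reads
\[
\Theta_n+(\text{known terms})=\bff T_n+\bD_1\Sigma_n+R_n,
\]
where the known terms have poles of order at most $n-1$. It is solved by $(*)$. Then $\rho_n=-Q_n+(\text{known terms})$, which fixes $Q_n$.

Put $\omega=\mu(\Theta)-\partial_Q\Theta$ and $\chi=\partial_QQ$. We have $\bD J=E\omega$ by \eqref{exp}, and both $\bD$ and $\kappa-\partial_Q$ have square $\partial_\chi$. Hence
\[
E\omega=\bff\rho+\bD R+\partial_\chi\Sigma,\qquad(\kappa-\partial_Q)\rho=\partial_\chi T .
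\]
Suppose that $\omega,\rho,R,\chi$ vanish below order $n$. Since $\Sigma$ starts in order two, the first equation gives $\omega_n=\bff\rho_n+\bD_1R_n$. By $(*)$ we get $\omega_n=\rho_n=R_n=0$, and the second equation then gives $\chi_n=0$. This proves \eqref{a1} and \eqref{a2}.

Finally, put $\omega'=\partial_0\Theta-1$, $\rho'=UT-1_H$, $R'=U\Sigma$ and $\chi'=\partial_0Q$. The series $\rho'$ and $R'$ are polar. Applying $U$ to \eqref{a1} gives
\[
E\omega'=\bff\rho'+\bD R'-\partial_{\chi'}\Sigma,\qquad(\kappa-\partial_Q)\rho'=\partial_{\chi'}T .
\]
The same induction, started in order zero, shows that all four series vanish. This is \eqref{a3}.
\end{proof}

\renewcommand\refname{Bibliography}
\end{document}
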